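\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\def\vep{\varepsilon}
\def\sg{\sigma}
\def\vp{\varphi}
\def\cq{\hfill$\square$\par\medskip}
\def\proof{\vskip 3mm \noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf HARD SPHERES ON THE BROWNIAN SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the gas of non-overlapping metric balls of radius $r$ on the Brownian sphere, the
scaling limit of random planar maps. The partition function is averaged over the surface, as is
customary for matter coupled to two-dimensional gravity. We prove that the pressure exists in the
infinite volume limit, and we compute it at every positive activity: pressure and activity are
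explicit functions of one parameter, built from two incomplete elliptic integrals. The pressure is
analytic on the whole positive half-line, so that this gas has no phase transition. As an
application, we find the exact exponential decay rate of the probability that $k$ uniform points
of the Brownian sphere are pairwise at distance more than $tk^{-1/4}$, for every $t>0$. The proof
cuts a labelled map at the level of the boundaries of the balls, and matches a solution of the
Weierstrass equation below this level with a solution of a Tutte equation above it.
\end{abstract}

\section{Introduction}

The purpose of this paper is to compute the equation of state of a gas of hard spheres in a
two-dimensional continuous geometry. On the line, this problem was solved by Tonks \cite{Tonks} in
1936. In the Euclidean plane it is wide open, and even the existence of a phase transition is
unproved. We show that it has a complete solution when the plane is replaced by the Brownian sphere.

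Let us describe the model. A quadrangulation is a planar map all of whose faces have degree four.
Choose a rooted quadrangulation with $n$ faces uniformly at random, and multiply its graph distance
by $(9/8n)^{1/4}$. Le Gall \cite{LG} and Miermont \cite{Mi2} proved that the resulting metric space
converges in distribution as $n\to\infty$. The limit $({\bf S},D)$ is the Brownian sphere. It is
homeomorphic to the usual sphere and carries a natural probability measure, called its volume
measure. Given ${\bf S}$, let $X_0,X_1,\ldots$ be independent points distributed according to this
measure, and set
$$\pi_k(t)=\P\big(D(X_i,X_j)>2t\hbox{ for all }1\leq i<j\leq k\big),$$
with $\pi_0=\pi_1=1$. The Brownian sphere of volume $V$ is obtained by multiplying the measure by
$V$ and distances by $V^{1/4}$.

We fix $r>0$ once and for all. The partition function of hard spheres of radius $r$ and activity
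$z>0$ on the Brownian sphere of volume $V$ is
$$\Xi_V(z)=\sum_{k=0}^\infty \frac{(zV)^k}{k!}\,\pi_k(rV^{-1/4}).$$
The $k$-th term is $z^k$ times the expected volume of the set of unordered configurations of $k$
disjoint closed balls.

Let $\theta_*=0.261\ldots$ be the unique positive root of
$25920\,\theta^3+15237\,\theta^2+848\,\theta-1728$. For $0<\theta<\theta_*$, the cubic
$$Q_\theta(u)=4u^3-(8\theta+12\theta^2)\,u+2\theta+\frac{17}{4}\,\theta^2+8\theta^3$$
is positive on $\R_+$, as we will see, and we set
$$I(\theta)=\int_{1-2\theta}^\infty \frac{du}{Q_\theta(u)^{1/2}}\ ,\qquad
J(\theta)=\int_{1-2\theta}^\infty \frac{du}{Q_\theta(u)^{3/2}}\ .$$

\begin{theorem}
\label{main}
For every $z>0$, the limit
$$p(z)=\lim_{V\to\infty}\frac{1}{V}\log \Xi_V(z)$$
exists. There is a unique $\theta\in\,]0,\theta_*[$ such that
\begin{equation}
\label{state1}
z\,r^4=3\theta\,\Big(\frac{4}{4-15\theta}+\theta\Big(1+\frac{3\theta}{2}\Big)J(\theta)\Big)\,I(\theta)^4,
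\end{equation}
and for this value of $\theta$,
\begin{equation}
\label{state2}
p(z)\,r^4=3\theta\,\Big(1+\frac{3\theta}{2}\Big)\,I(\theta)^4.
\end{equation}
The function $p$ is real analytic on $]0,\infty[$.
\end{theorem}

The last assertion says that there is no phase transition. Since $I(0+)=1$ and $J(0+)=1/28$, the
formulas give, as $z\to0$,
$$p(z)=z-\frac12\cdot\frac{2}{21}\,(2r)^4\,z^2+o(z^2).$$
This provides an independent check. The coefficient of $-z^2/2$ should be the mean volume of a ball
of radius $2r$ in the infinite volume limit, and the two-point function of \cite{BDG2} does give the
value $\frac{2}{21}(2r)^4$. At the other end, $p(z)\sim(\log z)^4/(32r^4)$ as $z\to\infty$. In
particular there is no close-packing density.

Our second theorem is the version with a fixed number of particles. It is a large deviation
statement for the smallest distance between uniform points.

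\begin{theorem}
\label{canonical}
The function $z\mapsto zp'(z)$ is an increasing bijection of $]0,\infty[$. If $\rho=zp'(z)$, then
$$\lim_{V\to\infty}\frac1V\log\pi_{\lfloor\rho V\rfloor}(rV^{-1/4})
=p(z)-\rho+\rho\log\frac{\rho}{z}.$$
\end{theorem}

The scope of these results should be made clear. The average over the surface is taken before the
logarithm, as in the exactly solved models on random lattices mentioned below. We do not determine
the pressure on a fixed typical surface, for which $p(z)$ is only an upper bound, and we prove
nothing about the Euclidean problem.

We now turn to earlier work. The classical solvable hard-core systems in two dimensions are lattice
models where the exclusion acts between neighbours. This is the case for Baxter's hard hexagons
\cite{Bax}. It is also the case for the models solved on random planar maps after Kazakov's work on
the Ising model \cite{Kaz}: the hard dimers of Staudacher \cite{Sta}, and the hard particles of
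Bouttier, Di Francesco and Guitter \cite{BDG1} and of Bousquet-M\'elou and Schaeffer \cite{BMS}. A
continuous gas requires an exclusion range of many lattice steps, and hence information on the mutual
distances of arbitrarily many points. The law of the distance between two points was computed by
Ambj{\o}rn and Watabiki \cite{AW} and in \cite{BDG2}. Bouttier and Guitter \cite{BG} treated three
points, using a bijection of Miermont \cite{Mi1}. These results determine $\pi_2$ and $\pi_3$,
whereas Theorem \ref{main} involves $\pi_k$ with $k$ proportional to $V$. We know of no earlier
exact solution of a hard-sphere gas on a continuous surface.

Several of our tools are borrowed from this literature. As in \cite{BG}, Miermont's bijection turns
constraints on distances into constraints on labels. The recursion for well-labelled trees and its
first integral come from \cite{BDG2}, and the Weierstrass function describes such trees between two
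walls in \cite{BDG3}. We also use the root-edge decomposition of Tutte \cite{Tu2}. The function $Y$
of Section 3 is a resummation of the amplitudes for surfaces with several boundaries, which go back
to Ambj{\o}rn, Jurkiewicz and Makeenko \cite{AJM}.

The main difficulty is that the complement of a ball has many components, several of which may
contain other balls. One therefore cannot simply remove $k$ discs from the surface. We deal with this
by cutting the labelled map at the level of the boundaries of the balls. The hard-core condition
says exactly that no cycle goes below this level. There, the generating functions obey the same
recursion as for trees, and the other balls only change the boundary condition. Above this level,
the balls act as additional face weights in a Tutte equation. Matching the two descriptions leads to
a closed system.

The paper is organized as follows. Section 2 collects the facts we need about labelled maps and the
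Weierstrass function. In Section 3 we derive the system, which determines all the functions $\pi_k$,
$k\geq3$, through their Laplace transforms (Theorem \ref{exact}). In Section 4 we locate the first
singularity of its solution, and we prove Theorems \ref{main} and \ref{canonical}.

\section{Preliminaries}

In what follows $\lambda>0$ is a Laplace variable conjugate to the volume, and $m\geq2$ is an
integer which will tend to infinity. We set
\begin{equation}
\label{scal}
\sg=\sqrt{2\lambda/9}\ ,\qquad \vep=\frac rm\ ,\qquad g=\frac{1-4\sg^2\vep^4}{12}.
\end{equation}

\subsection{Quadrangulations}

By \cite{Tu1}, the number $q_n$ of rooted quadrangulations with $n$ faces satisfies
\begin{equation}
\label{count}
q_n\sim\frac{2}{\sqrt\pi}\,12^n\,n^{-5/2}.
\end{equation}
Such a map has $2n$ edges and is bipartite. We colour it so that the root vertex is black. Tutte's
bijection sends it to a rooted planar map with $n$ edges. Black vertices become faces of the same
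degree, and the root vertex becomes the root face.

In a uniform rooted quadrangulation with $n$ faces and graph distance $d$, let $v_0$ be the root
vertex, and let $v_1,\ldots,v_k$ be the black ends of $k$ independent uniform edges. We use the main
result of \cite{LG,Mi2} in the form
\begin{equation}
\label{conv}
\Big(\Big(\frac{9}{8n}\Big)^{1/4}d(v_i,v_j)\Big)_{0\leq i,j\leq k}
\ \longrightarrow\ \big(D(X_i,X_j)\big)_{0\leq i,j\leq k}
\end{equation}
in distribution. Indeed, the root edge is itself a uniform edge, edges correspond to the corners of
the coding tree, and the distances indexed by these corners converge uniformly in distribution.

\subsection{Labelled maps}

A labelled map is a planar map with integer labels on its vertices, such that the labels of the two
ends of an edge differ by at most $1$. It is rooted if a corner is distinguished. A map with $k$
faces is a tree with $k-1$ additional edges. Hence the number of rooted labelled maps with $n\geq1$
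edges, $k$ faces and a given root label is at most
\begin{equation}
\label{crude}
C_k\,n^{2k}\,12^n.
\end{equation}

Consider a labelled map in which the smallest label around each face is $1$. Put a new vertex,
called a source, with label $0$ in each face. Join every corner labelled $1$ to the source of its
face. Join every corner labelled $\ell>1$ to the next corner labelled $\ell-1$ around the same face.
Finally erase the old edges. The following statement is the case of equal delays in Miermont's
bijection \cite{Mi1}.

\begin{proposition}
\label{bij}
This construction is a bijection from labelled maps with $n\geq1$ edges and $k$ faces, each having
smallest label $1$, onto bicoloured quadrangulations with $n$ faces and a set of $k$ black vertices.
The label of a vertex is its distance to the set of sources. The edges incident to a source
correspond to the corners labelled $1$ of its face.
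\end{proposition}

\begin{lemma}
\label{hard}
The sources are pairwise at distance at least $2m$ if and only if every vertex lying on a cycle of
the labelled map has label at least $m$.
\end{lemma}

\proof By planarity, a vertex lies on a cycle if and only if it is incident to two distinct faces.
If such a vertex has label $\ell$, the construction joins it to the sources of both faces by paths
of length $\ell$. This proves that the condition is necessary. Conversely, the new edges do not
cross the old ones, so that a path between two sources visits a vertex incident to two distinct
faces. Along this path the label goes from $0$ to a value at least $m$ and back to $0$, by unit
steps. \cq

\subsection{Well-labelled trees}

Let $T_i=T_i(g)$ be the generating function, with weight $g$ per edge, of rooted labelled trees with
positive labels and root label $i$. With $T_0=0$, this sequence solves
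\begin{equation}
\label{rec}
R_i=\frac{1}{1-g(R_{i-1}+R_i+R_{i+1})}.
\end{equation}
According to \cite{BDG2},
$$T_i=T\,\frac{(1-\varrho^i)(1-\varrho^{i+3})}{(1-\varrho^{i+1})(1-\varrho^{i+2})}\ ,\qquad
T=\frac{2}{1+\sqrt{1-12g}}\ ,\qquad \varrho+\frac1\varrho+1=\frac{1}{gT^2},$$
with $0<\varrho<1$. Under (\ref{scal}) we get, uniformly for $\vep i$ in a compact subset of
$]0,\infty[$,
\begin{equation}
\label{Tscal}
T_i=2-4\vep^2\big(U_\sg(\vep i)+o(1)\big),\qquad
U_\sg(t)=\sg+\frac{3\sg}{\sinh^2(\sqrt{3\sg}\,t)}.
\end{equation}
The function $\sg\mapsto U_\sg(r)$ is nondecreasing because $T_i$ increases with $g$. Being analytic
and nonconstant, it is strictly increasing.

The first integral of (\ref{rec}) is the symmetric polynomial
$$\psi(a,b)=ab\,(1-ga-gb)-a-b.$$
Indeed $\psi(c,b)-\psi(a,b)=(c-a)\big(b(1-g(a+b+c))-1\big)$, so that (\ref{rec}) implies
$\psi(R_{i-1},R_i)=\psi(R_i,R_{i+1})$. Expanding, we find
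\begin{equation}
\label{psiscal}
\psi(2-4\vep^2u,\;2-4\vep^2u+4\vep^3Y)
=-\frac43+\frac{16}{3}\,\sg^2\vep^4-\frac83\,\vep^6\,E_\vep(u,Y),
\end{equation}
where $E_\vep(u,Y)$ is a polynomial in $(\vep,u,Y)$, of degree two in $Y$, and
$$E_0(u,Y)=Y^2-4u^3+12\sg^2u.$$

\subsection{The Weierstrass function}

For $h\in\R$, let $u_h$ be the Weierstrass function with invariants $g_2=12\sg^2$ and $g_3=-h$. Thus
\begin{equation}
\label{ode}
u_h''=6(u_h^2-\sg^2),\qquad (u_h')^2=4u_h^3-12\sg^2u_h+h,
\end{equation}
and $u_h(t)=t^{-2}+\frac35\sg^2t^2-\frac{h}{28}t^4+\cdots$ near $0$. These are all the solutions of
the first equation in (\ref{ode}) that tend to $+\infty$ at $0+$. Note that
\begin{equation}
\label{factor}
4u^3-12\sg^2u+h=4(u-\sg)^2(u+2\sg)+h-8\sg^3,
\end{equation}
and that $u_{8\sg^3}=U_\sg$. We set $\vp_h=-\partial_hu_h$. Then $\vp_h''=12u_h\vp_h$ and
$\vp_h(t)\sim t^4/28$ as $t\to0$.

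\begin{lemma}
\label{weier}
Suppose that $u_h$ is finite and bounded below by $\zeta>0$ on $]0,r]$, and put
$\omega=\sqrt{12\zeta}$.

\noindent{\rm(i)} On $]0,r]$ we have $\vp_h>0$, $\vp_h'\geq\omega\vp_h$, and
$$-\partial_h\log\vp_h\leq\frac{4\vp_h}{\omega^2}\ ,\qquad
-\partial_h\log\vp'_h\leq\frac{8\vp_h}{\omega^2}.$$
{\rm(ii)} If $u_{\tilde h}$ is also finite and positive on $]0,r]$, and
$u_{\tilde h}(r)=u_h(r)$, then $\tilde h=h$.
\end{lemma}

\proof (i) We drop the index $h$. The function $\vp$ is convex as long as it is positive, so it
stays positive. The ratio $q=\vp'/\vp$ satisfies $q'\geq\omega^2-q^2$ and $q(0+)=\infty$, whence
$q\geq\omega$. Let $\chi=-\partial_h\vp$. Then $\chi''=12u\chi+12\vp^2$, so that
$(\chi'\vp-\chi\vp')'=12\vp^3$. Moreover $\chi/\vp$ vanishes at $0$. It follows that
$$\Big(\frac\chi\vp\Big)'(t)=\frac{12}{\vp(t)^2}\int_0^t\vp^3\leq\frac{4\vp(t)}{\omega}\ ,\qquad
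\frac\chi\vp\leq\frac{4\vp}{\omega^2}\ ,\qquad
\frac{\chi'}{\vp'}=\frac\chi\vp+\frac1q\Big(\frac\chi\vp\Big)'\leq\frac{8\vp}{\omega^2}.$$

(ii) The difference $f=u_h-u_{\tilde h}$ solves $f''=6(u_h+u_{\tilde h})f$. If $\tilde h\neq h$,
it is equivalent to $(\tilde h-h)t^4/28$ at $0$, and by the same convexity argument it does not
vanish on $]0,r]$. \cq

\section{An exact formula for the partition function}

This section is devoted to the Laplace transform of $\Xi_V$. For $x,\zeta>0$, we set
$s=\sqrt{\zeta+2x}$ and
\begin{equation}
\label{wAB}
w=(\sg^2-x^2)\,s^3,\qquad A=2s^3-6xs-\frac{9w}{4s^4}\ ,\qquad B=3s-\frac{3x}{s}+\frac{3w}{4s^6}.
\end{equation}
We consider the following system in the unknowns $(x,h)$:
\begin{equation}
\label{system}
\zeta=u_h(r),\qquad A=-u_h'(r),\qquad z=18\,w\,\big(B\,\vp_h(r)+\vp_h'(r)\big).
\end{equation}
When $z=0$, it is solved by $x=\sg$ and $h=8\sg^3$, and then $\zeta$ equals $\zeta_0:=U_\sg(r)$.

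\begin{theorem}
\label{exact}
The system {\rm(\ref{system})} has a unique solution $(x(z),h(z))$ in formal power series with
$x(0)=\sg$ and $h(0)=8\sg^3$. For every $k\geq2$,
$$[z^k]\,h(z)=\frac{4\sqrt2}{9\sqrt\pi}\;\frac{1}{k!}
\int_0^\infty dV\;V^{k-5/2}\,e^{-\lambda V}\,\pi_{k+1}(rV^{-1/4}).$$
\end{theorem}

The proof rests on three lemmas. The first one gives an exact discrete system, and the other two
give the scaling limits of its ingredients.

We call a rooted labelled map admissible if:
\begin{description}
\item{(a)} its labels are nonnegative, the root label is positive, and each vertex labelled $0$ is a
leaf;
\item{(b)} each vertex lying on a cycle has label at least $m$;
\item{(c)} each face other than the root face is incident to exactly one vertex labelled $0$.
\end{description}
We give it a weight $g$ per edge, $y$ per non-root face, and $t$ per vertex labelled $0$ in the root
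face. For $1\leq i\leq m$, let $R_i(t)$ be the total weight of the admissible maps with root label
$i$, and let $R_0(t)=t$. By (\ref{crude}), these are formal series in $(y,t)$ with finite
coefficients.

A leaf labelled $0$ is just a way of marking a corner labelled $1$. Therefore Proposition \ref{bij}
and Lemma \ref{hard} give, for $k\geq1$,
\begin{equation}
\label{meaning}
[y^k]\,R_1(0)=\sum_{n\geq1}q_n\,g^n\,\frac{(2ng)^k}{k!}\;P_{n,k},
\end{equation}
where $P_{n,k}$ is the probability that the vertices $v_0,\ldots,v_k$ in (\ref{conv}) are pairwise
at distance at least $2m$.

We need three more series. First, solve (\ref{rec}) for $1\leq i\leq m-1$, in powers of $g$, with
the boundary values $R_0=0$ and $R_m=b$. We denote the resulting values of $R_1$ and $R_{m-1}$ by
$H(b)$ and $K(b)$. They have nonnegative coefficients in $g$ and $b$. Secondly, put
$\kappa(a)=(1-ga)^{-1}$ and
$$F(a)=F(a;a',v)=\sum_{\ell\geq0}M_\ell\,\kappa(a)^{\ell+1}.$$
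Here $M_\ell$ is the total weight of the rooted planar maps with root face of degree $\ell$, when
each edge has weight $g$ and each non-root face of degree $j$ has weight
$$\tau_j=1+v\,\frac{d}{da'}\,\kappa(a')^j .$$
In particular $M_0=1$. Derivatives and divided differences of $F$ always refer to its first
argument. We use the notation $F[a,c]=(F(a)-F(c))/(a-c)$ and $F[a,c,c]=\partial_cF[a,c]$.

\begin{lemma}
\label{discrete}
Let $a=R_{m-1}(0)$, $b=R_m(0)$ and $v=y\,R'_{m-1}(0)$. Then
\begin{equation}
\label{dsystem}
a=K(b),\qquad b=F(a;a,v),\qquad v\,\big(1-K'(b)\,F'(a;a,v)\big)=y\,H'(b),
\end{equation}
and $R_1(0)=H(b)=-\psi(K(b),b)$.
\end{lemma}

\proof If the root label is $i<m$, all edges at the root vertex are bridges, by (b). Removing them
shows that $R_i(t)$ satisfies (\ref{rec}) for $1\leq i\leq m-1$. This gives $a=K(b)$ and
$R_1(0)=H(b)$. The formula for $H$ follows from the first integral, since $\psi(0,R_1)=-R_1$.

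Suppose next that the root label is $m$. Among the vertices with label at least $m$, consider the
connected component of the root, and let $\cal C$ be the submap that it spans. An edge leaving
$\cal C$ ends at a vertex labelled $m-1$, and is therefore a bridge. So the map is obtained by
grafting, in each corner of $\cal C$ labelled $m$, a finite sequence of admissible maps with root
label $m-1$. The root corner receives two sequences, unless $\cal C$ has no edge.

In the root face, each sequence contributes $\kappa(R_{m-1}(t))$. By (c), a non-root face of
$\cal C$ having $j$ corners labelled $m$ contributes
$$y\;[t^1]\,\kappa(R_{m-1}(t))^j=v\,\frac{d}{da}\,\kappa(a)^j,$$
which forces $j\geq1$. After subtracting $m-1$ from the labels, we can apply Proposition \ref{bij}
to $\cal C$, and then Tutte's bijection. We obtain an arbitrary rooted map with the same number of
edges, together with an arbitrary set of marked non-root faces. The degrees of its root face and of
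its marked faces are the numbers of corners labelled $m$ in the faces of $\cal C$. Hence
\begin{equation}
\label{upper}
R_m(t)=F(R_{m-1}(t);a,v).
\end{equation}
At $t=0$ this is the second equation in (\ref{dsystem}).

Finally, write (\ref{rec}) as $R_i^{-1}+g(R_{i-1}+R_i+R_{i+1})=1$. The Jacobian matrix of these
equations with respect to $R_1,\ldots,R_{m-1}$ is symmetric, and so is its inverse. Viewing the
solution as a function of $(R_0,R_m)$, we deduce that
$\partial R_{m-1}/\partial R_0=\partial R_1/\partial R_m$. Therefore
$$R'_{m-1}(0)=H'(b)+K'(b)\,R'_m(0).$$
By (\ref{upper}), $R'_m(0)=F'(a;a,v)R'_{m-1}(0)$, and the third equation follows. \cq

Since $\vp_h(r)>0$, the equation $u_h(r)=\beta$ defines an analytic function $h=\eta(\beta)$ near
$\beta=\zeta_0$, with $\eta(\zeta_0)=8\sg^3$. We set $P(\beta)=-u'_{\eta(\beta)}(r)$. Then
\begin{equation}
\label{inner}
\eta(\beta)=E_0(\beta,P(\beta)),\qquad \eta'(\beta)=-\frac{1}{\vp_h(r)}\ ,\qquad
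P'(\beta)=-\frac{\vp'_h(r)}{\vp_h(r)}.
\end{equation}

\begin{lemma}
\label{below}
Define $P_\vep$ by $K(2-4\vep^2\beta)=2-4\vep^2\beta-4\vep^3P_\vep(\beta)$. As $m\to\infty$, the
function $P_\vep$ converges to $P$, together with all its derivatives, uniformly on a real
neighbourhood of $\zeta_0$.
\end{lemma}

\proof Fix $0<\sg_-<\sg<\sg_+$, and let $g_->g>g_+$ be the corresponding values in (\ref{scal}).
Take $\beta$ close to $\zeta_0$, so that $U_{\sg_-}(r)<\beta<U_{\sg_+}(r)$. For large $m$, the number
$b=2-4\vep^2\beta$ lies between $T_m(g_+)$ and $T_m(g_-)$. Let $(R_i)$ be the series solution of
(\ref{rec}) with boundary values $0$ and $b$. Its coefficients are nonnegative, so it converges and
$$T_i(g_+)\leq R_i\leq T_i(g_-),\qquad 0\leq i\leq m.$$
Write $R_i=2-4\vep^2f(\vep i)$. By (\ref{Tscal}), $f$ lies between $U_{\sg_-}+o(1)$ and
$U_{\sg_+}+o(1)$ on compact subsets of $]0,r]$. On these sets (\ref{rec}) reads
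$$\vep^{-2}\big(f(t+\vep)-2f(t)+f(t-\vep)\big)=6\,(f(t)^2-\sg^2)+O(\vep^2).$$
By Ascoli's theorem, $f$ and its first difference quotients converge along subsequences, uniformly
on compact subsets of $]0,r]$. Any limit is a positive solution of $u''=6(u^2-\sg^2)$ with
$u(0+)=\infty$ and $u(r)=\beta$. By Lemma \ref{weier}(ii), it is $u_{\eta(\beta)}$. Thus
$P_\vep(\beta)=\vep^{-1}(f(r-\vep)-f(r))$ tends to $P(\beta)$.

Because $K$ has nonnegative coefficients, $P_\vep$ and each of its derivatives is either convex or
concave. If convex functions converge pointwise to a smooth limit on an open interval, their
derivatives converge locally uniformly. We conclude by induction on the order of the derivative. \cq

We now describe the limit of $F$. Let ${\bf H}=\{u\in\C:{\rm Re}\,u>0\}$. For $\zeta\in{\bf H}$,
the first relation in (\ref{wAB}) defines $x$ as a power series in $w$ with constant term $\sg$.
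With $S=\sqrt{u+2x}$, we set
\begin{equation}
\label{defY}
Y(u)=Y(u;\zeta,w)=2S\,(u-x)-\frac{3w}{s^3}\;\frac{S+2s}{(S+s)^2}=\sum_{k\geq0}Y_k(u,\zeta)\,w^k.
\end{equation}
The coefficients $Y_k$ are holomorphic on ${\bf H}^2$, and $Y_0=2(u-\sg)\sqrt{u+2\sg}$. Taking $S=s$
in (\ref{defY}) and in its derivative with respect to $u$, we get
\begin{equation}
\label{AB}
Y(\zeta)=A,\qquad Y'(\zeta)=B.
\end{equation}

\begin{lemma}
\label{above}
Define $Y^\vep=\sum_kY_k^\vep(u,\zeta)\,w^k$ by
$$F(2-4\vep^2u;\;2-4\vep^2\zeta,\;64\vep^7w)=2-4\vep^2u+4\vep^3\,Y^\vep(u;\zeta,w).$$
For every $k\geq0$, $Y_k^\vep$ converges to $Y_k$ uniformly on compact subsets of ${\bf H}^2$.
\end{lemma}

\proof {\em Step 1.} Let $F_k(a,a')=[v^k]F$. This series has nonnegative coefficients in $g,a,a'$.
Replace $g$ by any $\tilde g<1/12$ and take $a=a'=T_i(\tilde g)$. By the decomposition used for
(\ref{upper}), $F_k$ then counts certain labelled maps with $k+1$ faces and $k$ marked leaves. It is
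finite by (\ref{crude}). Since $T_i(\tilde g)$ can be made arbitrarily close to $2$, the function
$F_k$ is holomorphic for $|a|,|a'|<2$. Hence $Y_k^\vep$ is holomorphic near any given compact subset
of ${\bf H}^2$, when $\vep$ is small.

{\em Step 2.} Deleting the root edge gives Tutte's equation
$$M_\ell=g\sum_{i+j=\ell-2}M_iM_j+g\sum_{j\geq1}\tau_j\,M_{\ell+j-2},\qquad \ell\geq1.$$
From $\kappa(a)-\kappa(c)=g(a-c)\kappa(a)\kappa(c)$, we have
$$g\sum_{\ell,j\geq1}\kappa(a)^\ell\,\kappa(c)^j\,M_{\ell+j-2}=F[a,c].$$
Multiply Tutte's equation by $\kappa(a)^\ell$ and sum over $\ell$. As $\kappa(0)=1$, we obtain
$$(1-ga)F(a)-1=gF(a)^2+F[a,0]+v\,F[a,a',a'].$$
After multiplication by $a$, this becomes $\psi(a,F(a))=-F(0)+v\,a\,F[a,a',a']$. By
(\ref{psiscal}), it follows that
\begin{equation}
\label{loop}
E_\vep(u,Y^\vep(u))+12\,w\,(1-2\vep^2u)\,Y^\vep[u,\zeta,\zeta]\quad\hbox{does not depend on }u.
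\end{equation}

{\em Step 3.} We check that $Y$ satisfies (\ref{loop}) with $\vep=0$. Differentiating at fixed $x$,
we have
$$Y(u)+\frac{6w}{(u-\zeta)^2}=2S\,(u-x)+6w\,\frac{\partial}{\partial\zeta}\,\frac{S}{s\,(u-\zeta)}.$$
The right-hand side is $S$ times a rational function of $u$. Its square is therefore rational, and
its only finite pole is $\zeta$. At infinity the right-hand side is
$$2u^{3/2}-3\Big(x^2+\frac{w}{s^3}\Big)u^{-1/2}+O(u^{-3/2})
=2u^{3/2}-3\sg^2u^{-1/2}+O(u^{-3/2}).$$
If we subtract from the square its polar part at $\zeta$, we are thus left with $4u^3-12\sg^2u$
plus a constant. The same operation applied to the left-hand side yields
$Y(u)^2+12wY[u,\zeta,\zeta]$. This proves the claim.

{\em Step 4.} We argue by induction on $k$. Taking $y=t=0$ in (\ref{upper}), with any level in place
of $m$, we get $F_0(T_i)=T_{i+1}$, and hence $F_0(T)=T$. So $Y_0^\vep$ vanishes at
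$u=\sg/(1+2\sg\vep^2)$, and the constant $E_\vep(u,Y^\vep_0(u))$ tends to $E_0(\sg,0)=8\sg^3$. It
follows that $Y_0^\vep$ is locally bounded, and by (\ref{factor}) its only possible limits are
$Y_0$ and $-Y_0$. The inequality $T_{i+1}>T_i$, together with (\ref{Tscal}), excludes $-Y_0$.

For $k\geq1$, the coefficient of $w^k$ in (\ref{loop}) says that
$$L_\vep(u)\,Y_k^\vep(u,\zeta)+N_\vep(u,\zeta)\quad\hbox{does not depend on }u.$$
Here $L_\vep(u)=\partial_YE_\vep(u,Y_0^\vep(u))$, and $N_\vep$ is built from
$Y_0^\vep,\ldots,Y_{k-1}^\vep$. By the induction hypothesis, $N_\vep$ converges locally uniformly.
The function $L_\vep$ converges to $2Y_0$, whose only zero in ${\bf H}$ is a simple zero at $\sg$.
By Hurwitz's theorem $L_\vep$ has a zero $\sg_\vep\to\sg$, and so
$$Y_k^\vep(u,\zeta)=\frac{N_\vep(\sg_\vep,\zeta)-N_\vep(u,\zeta)}{L_\vep(u)}.$$
By Step 3, the same formula holds for $Y_k$, with $\vep=0$. This gives the convergence away from
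$u=\sg$, and the maximum principle gives it near $u=\sg$. \cq

\noindent{\bf Proof of Theorem \ref{exact}:} \ In Lemma \ref{discrete}, put
$$y=\frac{16}{3}\,\vep^4z,\qquad b=2-4\vep^2\beta,\qquad a=2-4\vep^2\zeta,\qquad v=64\,\vep^7w.$$
Then $\beta,\zeta,w$ are formal series in $z$. The constant term of $w$ is $0$, and that of $\beta$
tends to $\zeta_0$ by (\ref{Tscal}). Let
$\eta_\vep(\beta)=E_\vep(\beta+\vep P_\vep(\beta),P_\vep(\beta))$. By Lemma \ref{below} and
(\ref{inner}), $\eta_\vep$ converges to $\eta$ with all its derivatives. By (\ref{psiscal}),
\begin{equation}
\label{R1}
R_1(0)=H(b)=\frac43-\frac{16}{3}\,\sg^2\vep^4+\frac83\,\vep^6\,\eta_\vep(\beta).
\end{equation}
Moreover $K'=1+\vep P_\vep'$, $F'=1-\vep(Y^\vep)'$ and $H'=-\frac23\vep^4\eta_\vep'$. The system
(\ref{dsystem}) thus becomes $\zeta=\beta+\vep P_\vep(\beta)$ and
\begin{align*}
&Y^\vep(\zeta;\zeta,w)=P_\vep(\beta),\\
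&18\,w\,\Big((1+\vep P'_\vep(\beta))\,(Y^\vep)'(\zeta;\zeta,w)-P'_\vep(\beta)\Big)
=-z\,\eta_\vep'(\beta).
\end{align*}
For $\vep=0$, this is (\ref{system}) with $h=\eta(\beta)$, in view of (\ref{inner}) and (\ref{AB}).

The coefficients of $w$ and $\beta$ are determined recursively. At each order, the second equation
gives the new coefficient of $w$, and the first one then gives that of $\beta$. The only divisions
are by a quantity which converges to $Y_0'(\zeta_0)-P'(\zeta_0)>0$. This proves existence and
uniqueness for (\ref{system}). Together with Lemmas \ref{below} and \ref{above}, it also shows that
every coefficient converges as $m\to\infty$. By (\ref{R1}), we get for $k\geq1$,
$$[z^k]\,h(z)=\lim_{m\to\infty}\ \frac38\,\vep^{-6}\,[z^k]\,R_1(0).$$

It remains to take the limit in (\ref{meaning}). Set $V=\frac89\vep^4n$. Then $2ngy=12g\,zV$, and
$(12g)^n$ is bounded by $e^{-\lambda V}$ and tends to it for fixed $V$. By (\ref{conv}), $P_{n,k}$
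tends to $\pi_{k+1}(rV^{-1/4})$ for all but countably many values of $V$. For $k\geq2$, we may use
(\ref{count}) and dominated convergence, which give
$$\vep^{-6}\,[z^k]\,R_1(0)\ \longrightarrow\ \frac{2}{\sqrt\pi}\Big(\frac89\Big)^{3/2}\frac{1}{k!}
\int_0^\infty dV\,V^{k-5/2}\,e^{-\lambda V}\,\pi_{k+1}(rV^{-1/4}).$$
The theorem follows. \cq

\section{The equation of state}

Summing the formula of Theorem \ref{exact} over $k$, we obtain for $z>0$ the identity in
$[0,\infty]$
\begin{equation}
\label{laplace}
h''(z)=\frac{4\sqrt2}{9\sqrt\pi}\int_0^\infty dV\,e^{-\lambda V}\,V^{-7/2}\;\Xi_V'''(z),
\end{equation}
where the left-hand side is the sum of a series with nonnegative coefficients. Let $z_c(\lambda)$ be
its radius of convergence. We will see that $z_c$ is the inverse function of the pressure.

\begin{proposition}
\label{radius}
The relation $\lambda r^4=3\theta(1+3\theta/2)I(\theta)^4$ defines an analytic diffeomorphism from
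$]0,\theta_*[$ onto $]0,\infty[$, and $z_c(\lambda)r^4$ is equal to the right-hand side of
{\rm(\ref{state1})}. There is a positive continuous function $c(\lambda)$ such that, locally
uniformly in $\lambda$,
\begin{equation}
\label{sing}
h''(z)\sim c(\lambda)\,(z_c(\lambda)-z)^{-1/2}\qquad\hbox{as }z\uparrow z_c(\lambda).
\end{equation}
\end{proposition}

To prove this, we follow the real solution of (\ref{system}) as $w$ increases. We write $\vp$ and
$\vp'$ for $\vp_h(r)$ and $\vp'_h(r)$, and we set
$$\Delta=2xs^2-3(\sg^2-x^2).$$
At fixed $\zeta$ we have $\partial_xw=-s\Delta$ and $\partial_x\Delta>0$. Differentiation of
(\ref{wAB}) with respect to $x$ and $\zeta$ gives
\begin{equation}
\label{diff}
dA=\frac{3\,dw}{4s^4}+\Big(3s-\frac{3x}{s}\Big)d\zeta,\qquad
dB=-\frac{3\,dw}{4s^6}+\frac{3(s^2+x)}{2s^3}\,d\zeta.
\end{equation}
All our equations are homogeneous if $r^{-1}$ and $s$ have degree $1$, the variables $x,\zeta,\sg$
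have degree $2$, and $z,h,w$ have degrees $4,6,7$ respectively. An inequality at a given point may
therefore be checked assuming that $s=1$ at this point.

Let $\cal O$ be the set of all pairs $(x,h)$ such that $0<x\leq\sg$, $h\geq8\sg^3$, the function
$u_h$ is finite and positive on $]0,r]$, the first two equations of (\ref{system}) hold, and
$\Delta\geq0$. We use the third equation to define $z$ on $\cal O$.

\begin{lemma}
\label{branch}
There is a continuous path in $\cal O$, parametrized by $w\in[0,w_c]$ and analytic on $[0,w_c[$,
which starts from $(\sg,8\sg^3)$ and along which $\Delta$ vanishes only at $w_c$. On this path
$dh/dw$ and $dz/dw$ are bounded above and below by positive constants.
\end{lemma}

\proof On $\cal O$, (\ref{ode}) and (\ref{factor}) show that $u_h'<0$ on $]0,r]$. Hence $A>0$ and
\begin{equation}
\label{abel}
r=\int_\zeta^\infty\frac{du}{(4u^3-12\sg^2u+h)^{1/2}}.
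\end{equation}
This formula implies that $\zeta\leq\zeta_0$ and that $h$ is bounded. The condition $\Delta\geq0$
then keeps $x$ away from $0$. From $A>0$ we get $s^2>3x$, that is, $\zeta>x$. It follows that
$\cal O$ is compact.

Where $\Delta>0$, we may use $(w,h)$ as coordinates. We have $d\zeta=-\vp\,dh$ and
$d(-u_h'(r))=\vp'dh$. By (\ref{diff}), the second equation of (\ref{system}) defines $h$ locally as
an analytic function of $w$, with
\begin{equation}
\label{dhdw}
\Big(\Big(3s-\frac{3x}{s}\Big)\vp+\vp'\Big)\frac{dh}{dw}=\frac{3}{4s^4}.
\end{equation}
Thus $h$ increases with $w$, and the solution started at $w=0$ remains in $\cal O$ as long as
$\Delta>0$. Let $[0,w_c[$ be its maximal interval, which is bounded by compactness. As
$w\uparrow w_c$, the variables $h$ and $\zeta$ converge monotonically. So does $x$ converge, since it
is the only positive solution of the first relation in (\ref{wAB}) with $\Delta\geq0$. By maximality,
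$\Delta=0$ at the limit. The bounds on $dh/dw$ and the upper bound on $dz/dw$ follow from
(\ref{diff}), (\ref{dhdw}) and compactness.

It remains to bound $dz/dw$ from below. Assume that $s=1$. Then $x<1/3$ and $\zeta>1/3$. Also
$w\leq2x/3<2/9$ and $B>2$. Lemma \ref{weier} applies with $\omega>2$, so that $\vp'>2\vp$. From
(\ref{dhdw}) and (\ref{diff}),
$$0<-\frac{d\zeta}{dw}=\vp\,\frac{dh}{dw}\leq\frac{3}{16}\ ,\qquad
\frac{dB}{dw}\geq-\frac34-2\cdot\frac{3}{16}=-\frac98.$$
By Lemma \ref{weier}(i), the derivatives of $\log\vp$ and $\log\vp'$ with respect to $w$ are at
least $-2\vp\,dh/dw\geq-3/8$. Consequently
$$\frac{d}{dw}\log(B\vp+\vp')\geq-\frac38-\frac98\cdot\frac{\vp}{B\vp+\vp'}
\geq-\frac38-\frac{9}{32}>-1.$$
Since $w<2/9$, we get $dz/dw\geq14\,(B\vp+\vp')$. This inequality is homogeneous, and its right-hand
side is bounded below on $\cal O$. \cq

\noindent{\bf Proof of Proposition \ref{radius}:} \ {\em Step 1.} We compute the end point of the
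path. More generally, consider a point of $\cal O$ where $\Delta=0$ and $h>8\sg^3$, and set
$\theta=x/s^2$. In units where $s=1$, we have
$$\zeta=1-2\theta,\quad \sg^2=\theta^2+\frac{2\theta}{3},\quad w=\frac{2\theta}{3},\quad
A=2-\frac{15\theta}{2},\quad B=3-\frac{5\theta}{2},$$
and therefore
$$h=A^2-4\zeta^3+12\sg^2\zeta=2\theta+\frac{17}{4}\,\theta^2+8\theta^3.$$
The cubic in (\ref{abel}) is thus $Q_\theta$, and $r=I(\theta)$. After squaring, the condition
$h>8\sg^3$ is seen to be equivalent to $\theta<\theta_*$. By (\ref{factor}), it implies that
$Q_\theta>0$ on $\R_+$. Since $\lambda=9\sg^2/2$, we get
$\lambda r^4=3\theta(1+3\theta/2)I(\theta)^4$.

Differentiating (\ref{abel}) and (\ref{ode}) with respect to $h$, we find
$$\vp=\frac{A\,J(\theta)}{2}\ ,\qquad \vp'=\frac{1}{2A}-3(\zeta^2-\sg^2)\,J(\theta).$$
As $2AB-12(\zeta^2-\sg^2)=\theta+3\theta^2/2$, it follows that
$$z=12\theta\,(B\vp+\vp')
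=3\theta\,\Big(\frac{4}{4-15\theta}+\theta\Big(1+\frac{3\theta}{2}\Big)J(\theta)\Big).$$
The product $zr^4$ does not depend on the units, and it is given by (\ref{state1}).

Next, write
$$\sqrt\sg\;r=\int_{\zeta/\sg}^\infty\frac{du}{(4u^3-12u+h/\sg^3)^{1/2}}.$$
The ratio $\zeta/\sg$ has a negative derivative in $\theta$. So has $h/\sg^3$: its logarithmic
derivative is
$$\frac{17/4+16\theta}{2+17\theta/4+8\theta^2}-\frac{1}{2\theta}-\frac{3}{2\theta+4/3}
<3-\frac{15}{8}-\frac{45}{28}<0,$$
because $\theta<\theta_*<4/15$. Hence $\lambda r^4$ is an analytic function of $\theta$ with positive
derivative. It takes every positive value, since the path has an end point for every $\lambda$. This
proves the first assertion. It also shows that, for a given $\lambda$, the end point is the only
point of $\cal O$ where $\Delta=0$ and $h>8\sg^3$. We denote by $z_*(\lambda)$ the value of $z$ at
this point.

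{\em Step 2.} We study the path near its end point $(x_*,h_*)$. At fixed $x$, the derivative of
$A+u'_h(r)$ with respect to $h$ is $-(\partial_\zeta A)\vp-\vp'<0$. So the second equation of
(\ref{system}) defines $h$, and then $z$, as analytic functions of $(x,\lambda)$, on both sides of
$x_*$. Along this curve,
$$\Big(1-\partial_\zeta w\;\frac{d\zeta}{dw}\Big)\,\frac{dw}{dx}=-s\Delta,$$
and the first factor is at least $1$. Thus $dw/dx$ and $d\zeta/dx$ vanish at $x_*$, and the zero of
$dw/dx$ is simple because $\partial_x\Delta>0$. By Lemma \ref{branch}, $z$ has a nondegenerate maximum
at $x_*$. We may therefore replace $x$ by an analytic coordinate $\xi$ such that
$\xi^2=z_*(\lambda)-z$, with $\xi>0$ on the path. Then
$$h=h_*(\lambda)+h_2(\lambda)\,\xi^2+h_3(\lambda)\,\xi^3+\cdots$$
is analytic in $(\xi,\lambda)$.

We claim that $h_3(\lambda)\neq0$. Suppose otherwise. Let $x_-<x_+$ be the values of $x$ at $-\xi$
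and $\xi$, so that $x_+-x_-$ is of exact order $\xi$. The corresponding values of $h$ differ by
$O(\xi^5)$. Freeze $\zeta,\vp,\vp'$ at their values at $\xi$, and regard $A$ and
$Z=18w(B\vp+\vp')$ as functions of $x$ alone. By (\ref{system}),
\begin{equation}
\label{contra}
A(x_+)-A(x_-)=O(\xi^5),\qquad Z(x_+)-Z(x_-)=O(\xi^5).
\end{equation}
On the other hand, (\ref{diff}) gives $dZ=f(x)\,dA$, where
$$f(x)=24\,\big(3s^3(\zeta+x)\,\vp+s^4\vp'\big)$$
has a positive derivative. Integrating by parts, we get
$$Z(x_+)-Z(x_-)=O(\xi^5)-\int_{x_-}^{x_+}f'(x)\,\big(A(x)-A(x_-)\big)\,dx.$$
Since $A'(x)=-3\Delta/(4s^3)$, the second derivative $A''$ is bounded above by a negative constant
near $x_*$. By the first part of (\ref{contra}), the integral is then of exact order $\xi^3$. This
contradicts the second part, and the claim follows.

{\em Step 3.} By Lemma \ref{branch}, the path defines $h$ as an analytic function of
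$z\in[0,z_*[$. By uniqueness, its Taylor series at $0$ is the series of Theorem \ref{exact}. A power
series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's
theorem), and so $z_c\geq z_*$. By Step 2,
$$h''(z)=\frac34\,h_3(\lambda)\,(z_*-z)^{-1/2}+O(1),$$
locally uniformly in $\lambda$. Hence $z_c=z_*$. Since $h''\geq0$, we have $h_3>0$, which gives
(\ref{sing}). \cq

\noindent{\bf Proof of Theorem \ref{main}:} \ By Proposition \ref{radius}, the function $z_c$ is
analytic. The explicit formulas show that $z_c(\lambda)\geq\lambda$ and $z_c(0+)=0$. For $k\geq2$,
the coefficient $[z^k]h$ is a Laplace transform, hence a log-convex function of $\lambda$. Therefore
$\log z_c$ is concave. A concave function tending to $+\infty$ at infinity has a positive derivative.
It follows that $z_c$ is an analytic diffeomorphism of $]0,\infty[$. Let $p$ be its inverse. Then $p$
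is analytic, and it is described by (\ref{state1}) and (\ref{state2}). It remains to identify $p$
with the pressure.

Fix $z>0$. By (\ref{laplace}) and (\ref{sing}), the measure
$$\nu(dV)=e^{-p(z)V}\,V^{-7/2}\,\Xi_V'''(z)\,dV$$
satisfies $\int e^{-\alpha V}\nu(dV)\sim C\alpha^{-1/2}$ as $\alpha\downarrow0$, with $C>0$.
Karamata's Tauberian theorem (\cite{BGT}, Theorem 1.7.1) gives $\nu([0,V])\sim C'V^{1/2}$ as
$V\to\infty$. For each $\delta>0$, the mass $\nu([V,(1+\delta)V])$ is thus of exact order $V^{1/2}$.
Now $\Xi_V'''(z)$ is nondecreasing in $V$, term by term. We deduce that
$$\Xi'''_V(z)\leq e^{(1+\delta)p(z)V+o(V)}\ ,\qquad \Xi'''_{(1+\delta)V}(z)\geq e^{p(z)V+o(V)}.$$
Since $\delta$ is arbitrary, $V^{-1}\log\Xi_V'''(z)$ tends to $p(z)$. Finally, for $0<z'<z$,
Taylor's formula gives
$$\frac{(z-z')^3}{6}\;\Xi_V'''(z')\ \leq\ \Xi_V(z)\ \leq\ 1+zV+(zV)^2+z^3\,\Xi_V'''(z).$$
We conclude by the continuity of $p$. \cq

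\noindent{\bf Remark.} Let us justify the behaviour at large activity stated in the introduction. At
$\theta=\theta_*$, the cubic $Q_\theta$ has a double root at $\sg=0.49\ldots$, which lies above
$1-2\theta_*=0.47\ldots$ Put $\gamma=h-8\sg^3$. By (\ref{factor}), as $\theta\uparrow\theta_*$,
$I(\theta)$ is equivalent to $(12\sg)^{-1/2}\log(1/\gamma)$ and $J(\theta)$ is of exact order
$1/\gamma$. Hence $\log z\sim\sqrt{12\sg}\,I(\theta)$, and
$p(z)r^4=\frac92\sg^2I(\theta)^4\sim(\log z)^4/32$.

\medskip
\noindent{\bf Proof of Theorem \ref{canonical}:} \ The function $t\mapsto p(e^t)$ is analytic, and
it is convex as a limit of convex functions. It tends to $0$ at $-\infty$, and by the remark it grows
faster than linearly at $+\infty$. Its derivative is thus an increasing bijection from $\R$ onto
$]0,\infty[$. This is the first assertion.

Bounding the term of index $\lfloor\rho V\rfloor$ in $\Xi_V(z)$ by the whole sum, and using
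Stirling's formula, we get the upper bound in the second assertion. For the lower bound, take
$z'>z$, and let $\rho'=z'p'(z')$ and $0<\delta<\rho'-\rho$. Since $p$ is differentiable, Theorem
\ref{main} and the exponential Markov inequality show that the terms with $|k/V-\rho'|>\delta$ form
an exponentially small fraction of $\Xi_V(z')$. So there is an integer $k=k(V)$ with
$|k/V-\rho'|\leq\delta$ and
$$\frac{(z'V)^k}{k!}\;\pi_k(rV^{-1/4})\geq e^{p(z')V+o(V)}.$$
As $k\geq\rho V$, we have $\pi_{\lfloor\rho V\rfloor}\geq\pi_k$. We apply Stirling's formula again,
and let $\delta\downarrow0$ and then $z'\downarrow z$. \cq

\end{document}
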